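\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}

\begin{document}

\title{Interacting particles on random graphs with diverging average degrees: strong coupling and the balanced state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study particle systems on random graphs of average degree $K$ whose edges carry weights of order $1/\sqrt K$, instead of the mean-field order $1/K$. At this scale the graph no longer averages out. We first show that, for interacting diffusions on directed or undirected graphs, the centered adjacency matrix can be replaced by a Gaussian matrix without changing either the hydrodynamic limit or the large deviations. We then prove that networks of excitatory and inhibitory units follow the balanced-state equations of van Vreeswijk and Sompolinsky on every finite time interval, provided the balanced point is stable for the fast feedback and the network starts in its basin. We do this for diffusions and for their original network of threshold neurons. For the latter we also prove that the activity remains irregular and is chaotic. All results hold under the optimal condition $K\to+\infty$, from arbitrarily slow growth up to dense graphs.
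\end{abstract}

\section{Introduction}

In a large network where every unit has many neighbors, much depends on how strong a single connection is. Let $A$ be an $n\times n$ matrix of independent Bernoulli variables with mean $p=p(n)$, and let $K=np$ be the average degree. For diffusions coupled with weight $1/K$ per edge, Oliveira and Reis \cite{OR} proved that the graph can be replaced by its expectation as soon as $K\to+\infty$, both in the hydrodynamic limit and in the large deviations.

The standard theory of activity in the cerebral cortex, due to van Vreeswijk and Sompolinsky \cite{VS96,VS98}, rests on much larger weights, of order $1/\sqrt K$. Its simplest instance is a population of inhibitory units with a strong external drive:
\begin{equation}\label{eq:intro}
dX_i=\Big(-X_i+\sqrt K\,I-\frac1{\sqrt K}\sum_{j=1}^nA_{ij}\,\phi(X_j)\Big)dt+dB_i .
\end{equation}
Here $\phi$ is an increasing firing rate with values in $(0,1)$, and $0<I<1$. If $m(t)$ is the average of the $\phi(X_j(t))$, the input to unit $i$ is
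\[
\sqrt K\,(I-m(t))+\xi_i(t),\qquad \xi_i=-\frac1{\sqrt K}\sum_j(A_{ij}-p)\,\phi(X_j).
\]
The first term is a feedback of diverging strength. The second is of order one and depends on the details of the graph. The prediction is that the feedback pins $m(t)$ to $I$, so that excitation and inhibition cancel, and that the units are then driven by the $\xi_i$, which behave as Gaussian processes. This is the \emph{balanced state}. Two questions arise.

\begin{question}\label{q1}
How sparse can the graph be if its fluctuations are to act as Gaussian couplings? Does the equivalence extend to large deviations?
\end{question}

\begin{question}\label{q2}
Does a strongly coupled random network follow the balanced-state equations, and is the resulting activity irregular and chaotic?
\end{question}

\subsection{Our contribution}

Theorem \ref{thm:gauss} answers Question \ref{q1} for diffusions with Lipschitz drift, on directed or undirected and possibly inhomogeneous graphs:
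\begin{center}
If $K\to+\infty$, the sparse and the Gaussian system have the same\\ hydrodynamic limit and the same large deviations.
\end{center}
The condition is optimal. If $K$ converges to a positive constant and $\phi\equiv1$, the $\xi_i$ converge to centered Poisson variables, up to scale.

Theorems \ref{thm:rate} and \ref{thm:binary} address Question \ref{q2} on directed graphs with any number of excitatory and inhibitory populations. Theorem \ref{thm:rate} gives the hydrodynamic limit for diffusions, including (\ref{eq:intro}). Theorem \ref{thm:binary} concerns the original model of \cite{VS96,VS98}, in which neurons are binary and respond to their input by a deterministic threshold rule. It establishes four predictions of that work.
\begin{enumerate}
\item The population rates solve the linear balance equations up to $O(K^{-1/2})$.
\item The inputs are Gaussian, with a mean of order one.
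\item The autocorrelation solves a closed equation, and the activity in the limit never freezes.
\item Two copies of the network that initially differ in an arbitrarily small fraction of each population are a fixed distance apart after one unit of time.
\end{enumerate}
Again only $K\to+\infty$ is needed, and $p$ may tend to any value in $[0,1)$. To our knowledge these are the first proofs of the balanced state for networks with random connections and degrees growing at an arbitrary rate.

The results have limits. The time horizon is fixed as $n\to+\infty$. The balanced-state theorems assume that the fast feedback is stable, as does the physical theory, and that the network starts in its basin of attraction. Theorem \ref{thm:gauss} needs a globally Lipschitz drift, which excludes the sine coupling of the Kuramoto model at this scale.

\subsection{Discussion and further background}

For weights $1/K$, central limit theorems have been proved by Coppini, Lu\c{c}on and Poquet \cite{CLP} and by Shkolnikov and Yeung \cite{SY}. Bounded degrees are treated in \cite{ORS,LRW}. None of these works covers weights $1/\sqrt K$ with $K\to+\infty$.

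Dynamics with dense Gaussian couplings were analyzed by Ben Arous and Guionnet \cite{BG95,BG97}, and in neural models by Moynot and Samuelides \cite{MS} and Cabana and Touboul \cite{CT}. Dembo, Lubetzky and Zeitouni \cite{DLZ} proved universality for asymmetric couplings under uniform moment conditions, by applying Lindeberg's method to the likelihood of the trajectories. Laws of large numbers for other non-Gaussian couplings appear in \cite{DG,CCM}. Sparse matrices are allowed in the message passing results of \cite{WZF,Hachem}, which rely on a bounded operator norm and hence on degrees of at least logarithmic size. For static optimization problems, the Gaussian description of large degrees goes back to \cite{DMS}.

The derivation of the balanced state in \cite{VS98} treats the neighbors of a neuron as independent. It appeals to the tree approximation of Derrida, Gardner and Zippelius \cite{DGZ}, which requires extremely small degrees. Dense networks were studied by Renart et al.\ \cite{Renart}, and rate models by Kadmon and Sompolinsky \cite{KS} and Harish and Hansel \cite{HH}, all by methods of theoretical physics. The mathematical work on diverging feedback that we know of \cite{MV,QT} concerns all-to-all connections, where the terms $\xi_i$ are absent.

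Our proofs start from the fact that the dynamics learns very little about the graph. Up to a small error, a trajectory is determined by a bounded number of bits per vertex, which we call its \emph{record}. Once the record is fixed, so are the vectors to which the matrix was applied. The probability of the record is then a non-adaptive quantity, and can be estimated up to a factor $e^{o(n)}$. In Theorem \ref{thm:gauss} we estimate it by Lindeberg's method, following the idea of \cite{DLZ}. Using records with logistic noise in place of Girsanov densities lets us treat symmetric matrices, noiseless dynamics and arbitrarily slow growth of $K$. In Theorem \ref{thm:binary} the probability of the record factorizes over the rows of the matrix, as in \cite{BG95,MS}. The diverging feedback has only $e^{o(n)}$ distinguishable histories, so it can be handled by a union bound with no stability estimate for the trajectories. This matters because, by part 4 of Theorem \ref{thm:binary}, no such estimate holds.

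\subsection{Organization}

Section \ref{sec:prelim} sets the notation. The models are defined in Section \ref{sec:models} and the results are stated in Section \ref{sec:main}. Sections \ref{sec:gauss}, \ref{sec:rate} and \ref{sec:binary} prove the three theorems. Three auxiliary lemmas are proved in Section \ref{sec:aux}.

\section{Preliminaries}\label{sec:prelim}

For a vector $x$ indexed by the particles, $\av{x}$ is the average of its coordinates and $\|x\|=\av{x^2}^{1/2}$. Products, absolute values and functions of such vectors are taken coordinatewise. The horizon $T>0$ is fixed, and $C,c>0$ are constants that do not depend on $n$ and may change from line to line.

We metrize weak convergence by the bounded Lipschitz distance $d_{BL}$, and write $F^\delta$ for the open $\delta$-neighborhood of a set $F$ of probability measures. Large deviations principles (LDPs) have speed $n$ and a good rate function. A matrix is \emph{Hurwitz} if all its eigenvalues have negative real part. We write $\Phi$ for the standard normal distribution function.

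We use the inequalities of Hoeffding and Bernstein and the Gaussian isoperimetric inequality \cite{BLM}. We also use Freedman's inequality \cite{Freedman}: a martingale started at $0$, with jumps at most $b$ and predictable quadratic variation at most $v$, leaves $[-x,x]$ with probability at most $2\exp(-x^2/(2v+2bx))$.

\section{The models}\label{sec:models}

\subsection{Diffusions with general random couplings}\label{sub:general}

Fix $L\geq1$ and a sequence $\eps_n\to0$.

\begin{assumption}[Couplings]\label{ass:matrix}
The $n\times n$ matrix $D$ either has independent entries, or is symmetric with independent entries on and above the diagonal. Moreover
\[
\E D_{ij}=0,\qquad \E D_{ij}^2\leq L/n,\qquad |D_{ij}|\leq\eps_n .
\]
The matrix $G$ is centered Gaussian, independent of $D$, with the same independence structure and the same variances. The matrix $P$ is deterministic, with $|P_{ij}|\leq L/n$.
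\end{assumption}

For example, let $A$ be the adjacency matrix of a directed or undirected graph whose edges appear independently with probabilities $pW(\omega_i,\omega_j)$, with $W$ bounded. Then $D=(A-\E A)/\sqrt K$ satisfies the assumption whenever $K\to+\infty$. So does $A/\sqrt K$ with independent random signs on the edges.

\begin{assumption}[Dynamics]\label{ass:dyn}
The function $\phi:\R\to[-1,1]$ is $L$-Lipschitz. The drift $b(x,\xi,\omega)$ is $L$-Lipschitz in $(x,\xi)\in\R^2$, and $|b(0,0,\omega)|\leq L$. The media variables $\omega_i\in\R^d$ are deterministic. The $w_i$ are independent random elements of $C([0,T],\R)$, independent of $D$ and $G$, whose laws belong to a fixed tight family.
\end{assumption}

Typically $w_i=X_i(0)+\nu B_i$, with $\nu\geq0$ and $B_i$ a Brownian motion. Given a matrix $M$, consider
\begin{equation}\label{eq:general}
X_i(t)=w_i(t)+\int_0^tb\big(X_i(s),(M\phi(X(s)))_i,\omega_i\big)\,ds .
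\end{equation}
Let $L_n$ be the empirical measure of the pairs $(X_i,\omega_i)$ when $M=P+D$. Let $\overline L_n$ be the one obtained with $M=P+G$ and the same $w$.

\subsection{Balanced networks}\label{sub:balanced}

The vertex set $V$ is now the union of $q$ populations $V_1,\dots,V_q$ of size $n$, and $a(i)$ is the population of $i$. The $A_{ij}$, for $(i,j)\in V^2$, are independent Bernoulli variables with mean $p$. We fix synaptic strengths $J\in\R^{q\times q}$, external drives $I\in\R^q$ and positive rates $\Gamma=\mathrm{diag}(\gamma_1,\dots,\gamma_q)$.

\begin{assumption}[Balance]\label{ass:balance}
We have $K=np\to+\infty$ and $p\to p_\infty\in[0,1)$. The matrix $J$ is invertible, and $m^*:=-J^{-1}I$ lies in $(0,1)^q$.
\end{assumption}

Put $s_{ab}=\sqrt{1-p_\infty}\,J_{ab}$ and $D_{ij}=J_{a(i)a(j)}(A_{ij}-p)/\sqrt K$. This $D$ satisfies Assumption \ref{ass:matrix}, with $qn$ in place of $n$. If the units have outputs $v\in[0,1]^V$, with population averages $m\in[0,1]^q$, the input to $i\in V_a$ is
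\begin{equation}\label{eq:input}
H_i(v):=\sqrt KI_a+\frac1{\sqrt K}\sum_jJ_{a\,a(j)}A_{ij}v_j=\sqrt K\,\big(J(m-m^*)\big)_a+(Dv)_i .
\end{equation}

\subsubsection{The diffusive network}

Let $\phi$ be a $C^2$ bijection from $\R$ to $(0,1)$ with $\phi'>0$ and $\phi',\phi''$ bounded, and let $\nu\geq0$. For $i\in V_a$,
\begin{equation}\label{eq:rate}
dX_i=\gamma_a\big(-X_i+H_i(\phi(X))\big)dt+\nu\,dB_i .
\end{equation}
The $X_i(0)$ have a law $\lambda_a$ with finite variance. The initial values, the Brownian motions and the graph are independent. Let $m_a^n(t)$ be the average of $\phi(X_i(t))$ over $V_a$.

The limit is a process $\sX_a=\sY_a+\sU_a$, with $\sU_a$ deterministic and $\sY_a(0)\sim\lambda_a$, such that
\begin{equation}\label{eq:limit}
d\sY_a=\gamma_a(-\sY_a+\xi_a)\,dt+\nu\,dB_a,\qquad \E\,\phi(\sX_a(t))=m_a^* .
\end{equation}
Here $\xi_a$ is a centered Gaussian process, independent of $\sY_a(0)$ and $B_a$, with
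\begin{equation}\label{eq:cov}
\E\,\xi_a(t)\xi_a(t')=\sum_bs_{ab}^2\,\E\,\phi(\sX_b(t))\phi(\sX_b(t')) .
\end{equation}
We always mean the solution constructed in Subsection \ref{sub:construct}. The fast feedback is described by the vector field
\begin{equation}\label{eq:fastrate}
f(t,U)=\Gamma J\,\big(\E\,\phi(\sY_b(t)+U_b)-m_b^*\big)_{b\leq q}\,,
\end{equation}
which vanishes at $U=\sU(t)$.

\begin{assumption}[Stable feedback, diffusive case]\label{ass:stabrate}
The matrix $\partial_Uf(t,\sU(t))$ is Hurwitz for all $t\in[0,T]$, and the solution of $U'=f(0,U)$ with $U(0)=0$ converges to $\sU(0)$.
\end{assumption}

\subsubsection{The network of van Vreeswijk and Sompolinsky}

Each unit has a state $\sigma_i\in\{0,1\}$ and an independent Poisson clock of rate $\gamma_{a(i)}$. When the clock of $i\in V_a$ rings, $\sigma_i$ is set to $1$ if $H_i(\sigma)>\theta_a$ and to $0$ otherwise. The thresholds $\theta\in\R^q$ are fixed and the initial configuration is deterministic. Let $m^n(t)$ be the vector of population averages of $\sigma(t)$, and put
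\[
u^n=\sqrt K\,J(m^n-m^*)-\theta,\qquad \alpha_a=\sum_bs_{ab}^2m_b^*,\qquad u_a^*=\sqrt{\alpha_a}\,\Phi^{-1}(m_a^*).
\]
Thus $H_i(\sigma)-\theta_a=u^n_a+(D\sigma)_i$. Each $\alpha_a$ is positive because $J$ has no zero row. The fast feedback is now
\begin{equation}\label{eq:fastbin}
f(u)=J\Gamma\,\big(\Phi(u_b/\sqrt{\alpha_b})-m_b^*\big)_{b\leq q}\,.
\end{equation}

\begin{assumption}[Stable feedback, binary case]\label{ass:stabbin}
The matrix $\partial_uf(u^*)$ is Hurwitz, and $u^n(0)$ converges to a point in the basin of attraction of $u^*$ for $u'=f(u)$.
\end{assumption}

For $0\leq x\leq2\alpha_a$, take two jointly Gaussian variables with mean $u_a^*$, variance $\alpha_a$ and mean square difference $x$. Let $\Psi_a(x)$ be the probability that they have opposite signs. The derivative of a Gaussian quadrant probability with respect to the correlation is the density at the corner. Hence
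\begin{equation}\label{eq:Psi}
\Psi_a(x)=\frac1\pi\int_{1-x/(2\alpha_a)}^1\exp\Big(-\frac{(u_a^*)^2}{\alpha_a(1+r)}\Big)\frac{dr}{\sqrt{1-r^2}} .
\end{equation}
For $x\geq2\alpha_a$ we set $\Psi_a(x)=\Psi_a(2\alpha_a)=2m_a^*(1-m_a^*)=:\beta_a$. For $x\in[0,\infty)^q$ we abbreviate $\Psi_a[x]=\Psi_a(\sum_bs_{ab}^2x_b)$.

\subsection{Examples}

For one inhibitory population ($q=1$, $J<0$) the field $f$ is strictly decreasing. Assumption \ref{ass:stabrate} then holds for every initial law, and Assumption \ref{ass:stabbin} holds whenever $u^n(0)$ converges. This covers (\ref{eq:intro}).

In the excitatory--inhibitory network of \cite{VS96,VS98} we have $q=2$, a positive first column of $J$, a negative second column, and $\det J>0$. The linearized feedback has positive determinant. Its trace is $\gamma_1J_{11}g_1+\gamma_2J_{22}g_2$, with positive gains $g_a$. Fix $\gamma_1$. The trace is negative once $\gamma_2$ is large, that is, once inhibition is fast enough. Indeed, in the binary case the gains do not depend on $\Gamma$. In the diffusive case $g_a=\E\,\phi'(\sX_a(t))$ is bounded above and below uniformly in $t$ and $\gamma_2\geq1$, because $\sY_a(t)$ is bounded in $L^2$. The remaining conditions hold, for instance, if $\int\phi\,d\lambda_a=m_a^*$ in the diffusive case, and if $\lim u^n(0)$ is close to $u^*$ in the binary case.

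\section{Main results}\label{sec:main}

\begin{theorem}[Gaussian equivalence; proven in Section \ref{sec:gauss}]\label{thm:gauss}
Make Assumptions \ref{ass:matrix} and \ref{ass:dyn}.
\begin{enumerate}
\item {\em Large deviations:} given $\delta,\Lambda>0$, for all large $n$ and all Borel sets $F$,
\[
\P(L_n\in F)\leq e^{\delta n}\,\P(\overline L_n\in F^\delta)+e^{-\Lambda n},
\]
and the same holds with $L_n$ and $\overline L_n$ exchanged. In particular, if one sequence satisfies an LDP, the other satisfies it with the same rate function.
\item {\em Hydrodynamics:} for every bounded Lipschitz function $h$, the difference $\int h\,dL_n-\int h\,d\overline L_n$ tends to $0$ in probability.
\end{enumerate}
\end{theorem}

\begin{theorem}[Balanced diffusions; proven in Section \ref{sec:rate}]\label{thm:rate}
Consider (\ref{eq:rate}) under Assumptions \ref{ass:balance} and \ref{ass:stabrate}, and let $0<\delta<T$. In probability, $m^n\to m^*$ uniformly on $[\delta,T]$, and the empirical measure of the paths $(X_i(t))_{\delta\leq t\leq T}$, $i\in V_a$, converges to the law of $(\sX_a(t))_{\delta\leq t\leq T}$.
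\end{theorem}

\begin{theorem}[The balanced state; proven in Section \ref{sec:binary}]\label{thm:binary}
Consider the binary network under Assumptions \ref{ass:balance} and \ref{ass:stabbin}, and let $0<\delta<T$. The following hold, with all limits in probability.
\begin{enumerate}
\item {\em Balance:} $u^n\to u^*$ uniformly on $[\delta,T]$. With probability tending to one, $|m^n-m^*|\leq C/\sqrt K$ on $[0,T]$.
\item {\em Gaussian inputs:} uniformly in $t\in[\delta,T]$, the empirical distribution of $H_i(\sigma(t))-\theta_a$, $i\in V_a$, converges to $N(u_a^*,\alpha_a)$.
\item {\em Irregular activity:} the fraction $d_a^n(t,r)$ of units in $V_a$ with $\sigma_i(t)\neq\sigma_i(r)$ converges, uniformly in $0\leq r\leq t\leq T$, to the unique nonnegative solution of
\begin{equation}\label{eq:auto}
d_a(t,r)=\int_r^t\gamma_ae^{-\gamma_a(t-t')}\Big(\beta_ae^{-\gamma_ar}+\int_0^r\gamma_ae^{-\gamma_a(r-r')}\,\Psi_a[d(t',r')]\,dr'\Big)dt' .
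\end{equation}
There is $c>0$ such that $d_a(t,r)\geq c\min(t-r,1)$ for all $0\leq r\leq t<\infty$. Moreover $d_a(r+h,r)$ converges as $r\to+\infty$ for every $h\geq0$.
\item {\em Chaos:} run a second copy $\tilde\sigma$ with the same graph and the same clocks, from another configuration satisfying Assumption \ref{ass:stabbin}. Let $\rho_a^n(t)$ be the fraction of units in $V_a$ with $\sigma_i(t)\neq\tilde\sigma_i(t)$, and suppose $\rho_a^n(0)\to\rho_a(0)>0$ for all $a$. Then $\rho^n$ converges uniformly on $[0,T]$ to the solution of
\begin{equation}\label{eq:chaos}
\rho_a'=\gamma_a\big(\Psi_a[\rho]-\rho_a\big),
\end{equation}
and $\rho_a(t)\geq c\min(t^2,1)$ for all $t\geq 0$, with $c>0$ independent of $\rho(0)$.
\end{enumerate}
\end{theorem}

\section{Comparison with Gaussian couplings}\label{sec:gauss}

We approximate (\ref{eq:general}) by a scheme that extracts finitely many bits from each row of $M$. We then show that these bits have nearly the same law for $D$ and for $G$.

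\subsection{Preliminaries on matrices}

The operator norm of $D$ is unbounded for Erd\H{o}s--R\'enyi graphs with $K\ll\log n$. The next lemma replaces it. It refines the $\infty\to1$ estimate used in \cite{GV,OR} by keeping track of the Euclidean norms.

\begin{lemma}[Proof in Subsection \ref{sub:proofmatrix}]\label{lem:matrix}
For every $\Lambda>0$ there is $C$ with the following property. Let $\eta>0$, let $n$ be large, and let $M$ be $P+D$ or $P+G$. With probability at least $1-e^{-\Lambda n}$,
\begin{equation}\label{eq:bilinear}
\av{|z|\,|Mv|}\leq C\|z\|\,\|v\|+\eta\qquad\text{for all }z,v\in[-2,2]^n .
\end{equation}
\end{lemma}

\subsection{The scheme and its record}\label{sub:scheme}

Fix $\eps>0$ with $1/\eps$ an integer, an integer $\ell$, and $\Delta=T/\ell$. Let $Q(x)$ be the point of $\eps\mathbb Z\cap[-1/\eps,1/\eps]$ nearest to $x$, with ties broken downwards. Let $Z_i^k$ be independent variables with the logistic distribution function $S(x)=(1+e^{-x})^{-1}$. For $k=0,\dots,\ell-1$, define recursively
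\begin{gather*}
v^k=\phi(\hat X(k\Delta)),\qquad y_i^k=Q\big((Mv^k)_i+\eps Z_i^k\big),\\
\hat X_i(t)=w_i(t)+\int_0^tb\big(\hat X_i(s),y_i^{\lfloor s/\Delta\rfloor},\omega_i\big)\,ds .
\end{gather*}
The array $y=(y_i^k)$ is the \emph{record}. Given $w$, it determines $\hat X$, and $v^k$ depends only on $y^0,\dots,y^{k-1}$. Write $\P_D(y)$ and $\P_G(y)$ for its conditional probability given $w$, when $M=P+D$ and $M=P+G$ respectively.

\begin{lemma}\label{lem:likelihood}
There is $C=C(\eps,\ell,L)$ such that, for all large $n$ and all $w$ and $y$,
\[
\big|\log\P_D(y)-\log\P_G(y)\big|\leq Cn\,(\eps_n+n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Fix $y$, and hence the vectors $v^k\in[-1,1]^n$. By induction on $k$, the record equals $y$ exactly when $Q((Mv^k)_i+\eps Z_i^k)=y_i^k$ for all $i$ and $k$, with these fixed vectors. So its probability is $\E F(M)$, where
\[
F(M)=\prod_{i,k}\psi_{y_i^k}\big((Mv^k)_i\big),\qquad \psi_j(x)=\P\big(Q(x+\eps Z)=j\big).
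\]
The set $Q^{-1}(j)$ is an interval, and $S(x')-S(x)=(1-e^{x-x'})S(x')S(-x)$. Therefore $\psi_j$ is a constant times a product of at most two logistic functions, and the first three derivatives of $\log\psi_j$ are bounded.

Regard $F$ as a function of one independent entry $x$ of the random matrix. That entry appears in at most $2\ell$ factors, with coefficients in $[-1,1]$. So the first three derivatives of $\log F$ in $x$ are bounded by $C$, uniformly in the other entries. It follows that $F(x)\geq F(0)e^{-C|x|}$ and
\[
\big|F(x)-F(0)-F'(0)x-\tfrac12F''(0)x^2\big|\leq CF(0)\,|x|^3e^{C|x|}.
\]
Now average over $x=D_{ij}$ or over $x=G_{ij}$. Both averages of $F$ are at least $F(0)/2$. Since the first two moments agree, they differ by at most $CF(0)(\eps_n+n^{-1/2})/n$. Replacing $D_{ij}$ by $G_{ij}$ thus multiplies $\E F$ by $1+O((\eps_n+n^{-1/2})/n)$. At most $n^2$ replacements are needed.
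\end{proof}

\subsection{The Gronwall argument}

\begin{proposition}\label{prop:approx}
For every $\Lambda>0$ there is $C$ with the following property. For every $\eps$, all large $\ell$ and then all large $n$, there is a set of $w$ of probability at least $1-e^{-\Lambda n}$ on which
\[
\P\Big(\big\|\,1\wedge\sup_{t\leq T}|X(t)-\hat X(t)|\,\big\|^2>C\sqrt\eps\ \Big|\ w\Big)\leq e^{-\Lambda n}
\]
for both choices of $M$.
\end{proposition}

\begin{proof}
Call $w_i$ regular if $\sup|w_i|\leq\Delta^{-1/2}$ and $w_i$ oscillates by at most $\eps$ on intervals of length $\Delta$. By tightness, the probability $\pi$ that a given $w_i$ is irregular tends to $0$ with $\Delta$, uniformly in $i$. More than $\eps n$ paths are irregular with probability at most $2^n\pi^{\eps n}\leq e^{-\Lambda n}$. Assume that this does not happen.

Outside an event of probability $e^{-\Lambda n}$, inequality (\ref{eq:bilinear}) holds with $\eta=\eps$, and $\av{|Z^k|}\leq C$ for all $k$. Here and below $C$ does not depend on $\eps$ or $\ell$.

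If $w_i$ is regular then $\sup|\hat X_i|\leq C(\Delta^{-1/2}+\eps^{-1})$. For small $\Delta$, the path $\hat X_i$ therefore moves by at most $2\eps$ in one step. Hence $\|\phi(\hat X(t))-v^k\|\leq C\sqrt\eps$, where $k=\lfloor t/\Delta\rfloor$. Next,
\[
|y^k-Mv^k|\leq\eps+\eps|Z^k|+|Mv^k|\,\one\{|Mv^k|>1/\eps\}.
\]
Taking $z\equiv1$ in (\ref{eq:bilinear}) shows that the indicator has average at most $C\eps$. Taking $z$ equal to the indicator then bounds the average of the last term by $C\sqrt\eps$. One more use of (\ref{eq:bilinear}) gives
\begin{equation}\label{eq:residual}
\av{|M\phi(\hat X(t))-y^k|}\leq C\sqrt\eps .
\end{equation}

Let $z_i(t)=1\wedge\sup_{s\leq t}|X_i(s)-\hat X_i(s)|$. This function is absolutely continuous, and almost everywhere
\[
(z_i^2)'\leq2Lz_i^2+2Lz_i\,\big|(M\phi(X))_i-y_i^k\big| .
\]
We have $|\phi(X)-\phi(\hat X)|\leq2Lz$. Averaging over $i$ and using (\ref{eq:bilinear}) and (\ref{eq:residual}), we get $(\|z\|^2)'\leq C\|z\|^2+C\sqrt\eps$. Since $z(0)=0$, the claim follows.
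\end{proof}

\subsection{Proof of Theorem \ref{thm:gauss}}

Let $\hat L_n$ be the empirical measure of the $(\hat X_i,\omega_i)$. Apply Proposition \ref{prop:approx} with $\Lambda+2$ in place of $\Lambda$, and choose $\eps$ so that its conclusion forces the empirical measures to be within $\delta/2$ in $d_{BL}$. Since $\hat L_n$ is a function of $w$ and the record, Lemma \ref{lem:likelihood} gives, for $w$ in the good set,
\begin{align}
\P(L_n\in F\mid w)&\leq\P_D(\hat L_n\in F^{\delta/2})+e^{-(\Lambda+2)n}\notag\\
&\leq e^{o(n)}\,\P_G(\hat L_n\in F^{\delta/2})+e^{-(\Lambda+2)n}\notag\\
&\leq e^{\delta n}\,\P(\overline L_n\in F^\delta\mid w)+e^{-(\Lambda+1)n}.\label{eq:conditional}
\end{align}
Integration over $w$ gives the inequality in part 1, and the argument is symmetric in $D$ and $G$. The LDP upper bound transfers on letting $\delta\to0$, because the rate function is good. The lower bound transfers on taking $F$ to be a small ball.

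For part 2, condition on $w$ and let $\mu_w$ be a median of $\int h\,d\overline L_n$. With probability at least $3/4$, the operator norm of $G$ is at most $C$. If $\|G\|_{op}\leq C$ and $\|G'-G\|_{op}\leq\eta$, then Gronwall's inequality in the norm $\|\cdot\|$ shows that the two values of $\int h\,d\overline L_n$ differ by at most $C\eta$. Moreover, $G$ is the image of a standard Gaussian vector under a map that is $\sqrt{2L/n}$-Lipschitz for the operator norm.

Apply Gaussian isoperimetry to the two sets where $\|G\|_{op}\leq C$ and the integral is at most, or at least, $\mu_w$. Each has probability at least $1/4$. We obtain, for each $\eta>0$ and large $n$,
\[
\P\Big(\Big|\int h\,d\overline L_n-\mu_w\Big|>\eta\ \Big|\ w\Big)\leq e^{-c(\eta)n},
\]
uniformly in $w$. By (\ref{eq:conditional}) with $\delta$ small, $\int h\,dL_n$ is also within $2\eta$ of $\mu_w$ with probability tending to one.\qed

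\section{Balanced diffusions}\label{sec:rate}

We first treat a network in which the feedback is replaced by its predicted value. We then show that the true feedback follows the prediction.

\subsection{Construction of the limit}\label{sub:construct}

Take a probability space generated by the following independent objects: the $\sY_a(0)$, the $B_a$, a sequence of logistic variables, and one infinite sequence of standard Gaussian variables for each pair $(a,b)$. Its $L^2$ space is separable. So there are linear isometries $W_{ab}$ from $L^2$ into the closed span of the $(a,b)$-th Gaussian sequence. We solve (\ref{eq:limit}) with
\[
\xi_a(t)=\sum_bs_{ab}\,W_{ab}\big[\phi(\sX_b(t))\big].
\]
This process is automatically Gaussian, is independent of $\sY_a(0)$ and $B_a$, and satisfies (\ref{eq:cov}).

For $Y\in L^2$, the equation $\E\,\phi(Y+U)=m_a^*$ has a unique root $U(Y)$. When $Y$ ranges over a bounded set, the root stays bounded and $\E\,\phi'(Y+U)$ stays away from zero for bounded $U$. So $U(Y)$ is Lipschitz on bounded sets. Thus (\ref{eq:limit}) is an integral equation in $(L^2)^q$ with a locally Lipschitz right side. Since $\xi_a$ is bounded in $L^2$, it has a unique global solution. The function $\sU$ is continuous, and $\sY_a$ has continuous paths.

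\subsection{The network with prescribed feedback}

For $i\in V_a$, define $X_i^*=Y_i^*+\sU_a$ by
\[
dY_i^*=\gamma_a\big(-Y_i^*+(D\phi(X^*))_i\big)dt+\nu\,dB_i,\qquad Y_i^*(0)=X_i(0).
\]

\begin{proposition}\label{prop:prescribed}
The empirical measure of the paths $Y_i^*$, $i\in V_a$, converges in probability to the law of $\sY_a$.
\end{proposition}

\begin{proof}
The process $X^*$ solves (\ref{eq:general}) with $M=D$, drift $\gamma_a(\xi-x)$, and
\[
w_i(t)=X_i(0)+\nu B_i(t)+\sU_a(t)+\gamma_a\int_0^t\sU_a(s)\,ds .
\]
By Proposition \ref{prop:approx}, we may study the scheme $\hat X$ instead. Run the same scheme on the space of Subsection \ref{sub:construct}, with one particle $\hat\sX_a$ per population and with $(Mv^k)_i$ replaced by $\sum_bs_{ab}W_{ab}[\phi(\hat\sX_b(k\Delta))]$. These Gaussian variables have bounded variance, so their rounding errors tend to $0$ in $L^2$ with $\eps$. By Gronwall's inequality, $\E\sup_t|\hat\sX_a-\sX_a|^2\to0$ as $\eps,\Delta\to0$.

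It remains to show, for fixed $\eps$ and $\ell$, that the empirical law of $(w_i,y_i^0,\dots,y_i^k)$ over $V_a$ converges to the corresponding law in this limiting scheme. We use induction on $k$, starting from the law of large numbers for the $w_i$.

Each of $v_j^0,\dots,v_j^k$ is a bounded continuous function of $(w_j,y_j^0,\dots,y_j^{k-1})$. By the induction hypothesis, the matrices
\[
\Sigma_a^n(y)=\Big((1-p)\sum_bJ_{ab}^2\,\frac1n\sum_{j\in V_b}v_j^lv_j^{l'}\Big)_{l,l'\leq k}
\]
converge in probability to the covariances $\Sigma_a$ of the limiting scheme.

Let $\pi_\Sigma$ be the law of $(Q(\Xi^l+\eps Z^l))_{l\leq k}$ for $\Xi\sim N(0,\Sigma)$. It is a strictly positive measure on a finite set and is continuous in $\Sigma$. Since $G$ has independent rows, the first $k+1$ steps of the record satisfy $\P_G(y)=\prod_i\pi_{\Sigma^n_{a(i)}(y)}(y_i)$. Given $\delta>0$, Lemma \ref{lem:likelihood} therefore gives
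\[
\P_D(y)\leq e^{\delta n}\prod_i\pi_{\Sigma_{a(i)}}(y_i)
\]
for large $n$, whenever every $\Sigma_a^n(y)$ is close enough to $\Sigma_a$.

Under the product measure on the right, Hoeffding's inequality shows that the average of a bounded function of $(w_i,y_i)$ deviates by $\eta$ from its conditional mean with probability at most $2e^{-c\eta^2n}$. Take $\delta<c\eta^2$. In the limiting scheme the record has law $\pi_{\Sigma_a}$ and is independent of $w$, so this completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

The next lemma is a robust form of Tikhonov's theorem. We use it for both networks.

\begin{lemma}[Proof in Subsection \ref{sub:prooftrack}]\label{lem:track}
Let $f:[0,T]\times\R^q\to\R^q$ be bounded, with $\partial_xf$ bounded and continuous and $t\mapsto f(t,\cdot)$ continuous in the uniform norm. Let $x^*$ be a continuous path such that $f(t,x^*(t))=0$ and $\partial_xf(t,x^*(t))$ is Hurwitz for all $t$. Let $x^0$ lie in the basin of $x^*(0)$ for $x'=f(0,x)$. There are $R,C,\delta_0>0$ with the following property.

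Suppose that $t_1\leq T$, that $\delta:[0,t_1]\to[0,\delta_0]$ is nondecreasing, and that a c\`adl\`ag path satisfies $|x(0)-x^0|\leq\delta(0)$ and
\[
\Big|x(t)-x(r)-\sqrt K\int_r^tf(s,x(s))\,ds\Big|\leq\delta(t)
\]
for all $0\leq r\leq t\leq t_1$ with $t-r\leq R/\sqrt K$. Then on $[0,t_1]$,
\[
|x(t)-x^*(t)|\leq C\delta(t)+C\,2^{-t\sqrt K/R}+o(1),
\]
where $o(1)\to0$ as $K\to+\infty$, uniformly over such paths.
\end{lemma}

By (\ref{eq:input}) we can write $X_i=Y_i+U_a$ for $i\in V_a$, where $U(0)=0$ and
\[
U'=-\Gamma U+\sqrt K\,\Gamma J(m^n-m^*),\qquad dY_i=\gamma_a\big(-Y_i+(D\phi(X))_i\big)dt+\nu\,dB_i .
\]
Let $z_i(t)=1\wedge\sup_{s\leq t}|Y_i(s)-Y_i^*(s)|$. Below, $o(1)$ tends to zero in probability, uniformly in time.

The functions $Y\mapsto\phi(Y(t)+U)$ are uniformly bounded and Lipschitz. So Proposition \ref{prop:prescribed} gives
\begin{equation}\label{eq:mclose}
\big|m_a^n(t)-\E\,\phi(\sY_a(t)+U_a(t))\big|\leq C\|z(t)\|+o(1).
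\end{equation}
Hence $U$ satisfies the inequalities of Lemma \ref{lem:track}, for the field (\ref{eq:fastrate}), with
\[
\delta(t)=C\|z(t)\|+CK^{-1/2}\sup_{s\leq t}|U(s)|+o(1).
\]
Let $t_1$ be the first time at which this continuous function reaches $\delta_0$, or $T$ if it does not. On $[0,t_1]$ the lemma first shows that $U$ is bounded, and then that
\begin{equation}\label{eq:Uclose}
|U(t)-\sU(t)|\leq C\|z(t)\|+C\,2^{-t\sqrt K/R}+o(1).
\end{equation}

On the other hand, $|\phi(X)-\phi(X^*)|\leq C(z+|U-\sU|)$. As in the proof of Proposition \ref{prop:approx}, Lemma \ref{lem:matrix} yields
\[
(\|z\|^2)'\leq C\|z\|^2+C|U-\sU|^2+o(1).
\]
Inserting (\ref{eq:Uclose}) and applying Gronwall's inequality, we get $\|z(t_1)\|=o(1)$. Thus $t_1=T$ with probability tending to one. The theorem now follows from (\ref{eq:mclose}), (\ref{eq:Uclose}) and Proposition \ref{prop:prescribed}.\qed

\section{The binary network}\label{sec:binary}

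The threshold rule is discontinuous, so no Gronwall argument is available. But the exact trajectory is already described by finitely many bits per unit, and we work with those bits directly. We treat the two copies $\sigma,\tilde\sigma$ together. For parts 1--3 one may take $\tilde\sigma=\sigma$. Quantities with a tilde refer to the second copy.

\subsection{A law of large numbers for records}

Condition on the clocks, and fix $t\leq T$ and $x,\tilde x\in\R$. Let $N_i$ be the number of rings of unit $i$ in $[0,t]$. Its \emph{record} $y_i\in\{0,1\}^{2N_i+2}$ lists the values given to $(\sigma_i,\tilde\sigma_i)$ at these rings, followed by the two bits
\[
\one\{(D\sigma(t))_i\leq x\},\qquad\one\{(D\tilde\sigma(t))_i\leq\tilde x\}.
\]
Any array $y=(y_i)$ determines trajectories $\sigma^y,\tilde\sigma^y$ on $[0,t]$, and with them the paths $m^n,\tilde m^n,u^n,\tilde u^n$. Call $y$ \emph{admissible} if $m_b^n,\tilde m_b^n\geq m_b^*/2$ on $[0,t]$ for all $b$.

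Freeze these trajectories, and let $P_i^y$ be the law of the record that the $i$-th row of $D$ would produce from them. For example, its bit at a ring time $r$ is $\one\{u^n_a(r-)+(D\sigma^y(r-))_i>0\}$. Let $G_i^y$ be the same law when the row is replaced by a Gaussian row with the same variances.

By induction over the ring times, the true record equals $y$ exactly when every row reproduces $y_i$ from the trajectories frozen at $y$. The rows are independent, so
\begin{equation}\label{eq:product}
\P(y\mid\text{clocks})=\prod_iP_i^y(y_i).
\end{equation}

\begin{proposition}\label{prop:records}
For every $\eta>0$ there are $c>0$ and a set of clocks, of probability tending to one, on which the following holds. For all $t,x,\tilde x$ and all functions $g_i:\{0,1\}^{2N_i+2}\to[0,1]$,
\[
\P\Big(y\text{ is admissible and }\Big|\sum_i\Big(g_i(y_i)-\int g_i\,dG_i^y\Big)\Big|>\eta n\ \Big|\ \text{clocks}\Big)\leq e^{-cn}.
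\]
\end{proposition}

\begin{proof}
We choose a small $\eps$, then a large $N$, then a small $\Delta$. By the law of large numbers, we may assume that
\[
\sum_i(N_i+1)\one\{N_i>N\}\leq\eps n
\]
for $t=T$, and hence for all $t$. We may also assume that every interval of length $\Delta$ contains at most $C\Delta n$ rings. Put $\delta=\eps\,4^{-N-1}$.

\smallskip\noindent{\bf Step 1:} \emph{there are $e^{o(n)}$ classes of records.}
The overlap of two configurations $v,v'$ in population $b$ is $n^{-1}\sum_{j\in V_b}v_jv_j'$. The class of $y$ consists of the following data, rounded to multiples of $\Delta$:
\begin{itemize}
\item all overlaps among the configurations $\sigma^y(k\Delta)$ and $\tilde\sigma^y(k\Delta)$, for $k\Delta\leq t$;
\item the values of $u^n$ and $\tilde u^n$ at time $0$ and at every $\lfloor\Delta n/\sqrt K\rfloor$-th ring.
\end{itemize}
The first item takes a bounded number of values. The second has $O(\sqrt K)$ entries with $O(\sqrt K)$ possible values each. As $K\leq n$, there are $e^{o(n)}$ classes. A ring changes $u^n$ by at most $C\sqrt K/n$. So within a class, the paths $u^n,\tilde u^n$ and all overlaps at all times are determined up to $C\Delta$.

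\smallskip\noindent{\bf Step 2:} \emph{the laws are nearly constant on a class.}
Suppose $N_i\leq N$ and $y$ is admissible. The record of $i$ says on which side of certain thresholds the variables $(Dv)_i$ fall, for at most $2N+2$ vectors $v\in\{0,1\}^V$. These variables are sums of independent centered terms of size $O(K^{-1/2})$. Their covariances are linear combinations of the overlaps. By admissibility, their variances are bounded away from zero.

By the Lindeberg--Feller theorem and compactness, $P_i^y-G_i^y\to0$ uniformly in $i$, $y$ and the thresholds. The limiting covariance may be singular, but its marginals are not, so the threshold hyperplanes have probability zero. For the same reason, $G_i^y$ is uniformly continuous in the thresholds and covariances.

Fix an admissible representative $y^0$ in each class that has one. If $\Delta$ is small and $n$ is large, then for all admissible $y$ in that class and all $i$ with $N_i\leq N$,
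\begin{equation}\label{eq:classclose}
|P_i^y-G_i^{y^0}|\leq\delta\quad\text{and}\quad|G_i^y-G_i^{y^0}|\leq\delta\qquad\text{on every atom.}
\end{equation}

\smallskip\noindent{\bf Step 3:} \emph{domination by a product measure.}
Let $Q_i$ be the probability measure proportional to $G_i^{y^0}+\delta$ if $N_i\leq N$, and the uniform measure otherwise. In the first case the normalizing constant is at most $1+\eps$. By (\ref{eq:product}) and (\ref{eq:classclose}), every admissible $y$ in the class satisfies
\begin{gather*}
\P(y\mid\text{clocks})\leq(1+\eps)^{qn}\,4^{\eps n}\prod_iQ_i(y_i),\\
\sum_i\Big|\int g_i\,dQ_i-\int g_i\,dG_i^y\Big|\leq C\eps n .
\end{gather*}
The measure $\prod_iQ_i$ depends only on the class. By Hoeffding's inequality, the class contributes at most $2\exp(C\eps n-2(\eta-C\eps)^2n/q)$ to the probability in the statement. Take $\eps$ small and sum over the classes.
\end{proof}

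\subsection{Balance and Gaussian inputs}

Let $\tau$ be the first time at which $|u^n|$ or $|\tilde u^n|$ exceeds a large constant $R_0$. On $[0,\tau\wedge T]$ both $m^n$ and $\tilde m^n$ equal $m^*+O(K^{-1/2})$, so the records are admissible.

Apply Proposition \ref{prop:records} with $g_i$ equal to the product of the last two bits for $i\in V_a$, and to zero for other units. The configurations change only at the $O(n)$ ring times, so we can take a union bound over these times and over a finite grid of $(x,\tilde x)$. Distribution functions are monotone, and the Gaussian marginals have bounded densities. We obtain the following statement, uniformly in $t\leq\tau\wedge T$ and in probability.

\medskip\noindent
$(\ast)$\quad\emph{The joint empirical distribution function of $((D\sigma(t))_i,(D\tilde\sigma(t))_i)$, $i\in V_a$, is uniformly within $o(1)$ of that of a centered Gaussian pair with variances $\alpha_a$ and mean square difference $\sum_bs_{ab}^2\rho_b^n(t)$.}
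\medskip

Let $F_a(t)$ be the fraction of units in $V_a$ with $H_i(\sigma(t))>\theta_a$. Given the graph,
\[
u^n(t)=u^n(0)+\sqrt K\,J\Gamma\int_0^t\big(F(s)-m^n(s)\big)\,ds+\mathcal M(t),
\]
where $\mathcal M$ is a martingale. By $(\ast)$, $F_a=\Phi(u_a^n/\sqrt{\alpha_a})+o(1)$ up to time $\tau\wedge T$. So the drift is $\sqrt K\,(f(u^n)+o(1))$, with $f$ as in (\ref{eq:fastbin}).

The jumps of $\mathcal M$ are $O(\sqrt K/n)$. Its predictable quadratic variation over a window of length $R/\sqrt K$ is also $O(\sqrt K/n)$. By Freedman's inequality, the probability that it oscillates by more than $\eta$ on one of the $O(\sqrt K)$ consecutive windows is at most $C\sqrt K\exp(-c\eta^2n/\sqrt K)$. This tends to zero, since $K\leq n$.

Lemma \ref{lem:track} therefore applies on $[0,\tau\wedge T]$, with an error $o(1)$, to $u^n$ and likewise to $\tilde u^n$. It bounds both by a constant that does not depend on $R_0$. Choosing $R_0$ larger than this constant shows that $\tau>T$ with probability tending to one. The lemma now gives part 1 of Theorem \ref{thm:binary}, and $(\ast)$ gives part 2.

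\subsection{Autocorrelation and chaos}

\begin{lemma}[Proof in Subsection \ref{sub:proofeq}]\label{lem:eq}
For every $T$, equation (\ref{eq:auto}) has a unique nonnegative measurable solution on $\{0\leq r\leq t\leq T\}$. Equation (\ref{eq:chaos}) has a unique nonnegative solution when $\rho(0)\in(0,1]^q$. These solutions have the properties stated in parts 3 and 4 of Theorem \ref{thm:binary}.
\end{lemma}

The increments of $d^n$ and $\rho^n$ are bounded by the fractions of units whose clocks ring. So these functions are tight in the uniform norm, with Lipschitz limit points. By Lemma \ref{lem:eq}, it suffices to show that the limit points solve (\ref{eq:auto}) and (\ref{eq:chaos}).

Fix $r<t$. Apply Proposition \ref{prop:records} with $g_i=\one\{\sigma_i(t)\neq\sigma_i(r)\}$ for $i\in V_a$ and $g_i=0$ otherwise. This is a function of $y_i$, given the clocks and the initial configuration. Let $t_i'$ and $r_i'$ be the last rings of $i$ before $t$ and before $r$. We may ignore the units that ring in $[0,\delta]$, since their proportion vanishes with $\delta$. By part 1, the value of $\int g_i\,dG_i^y$ is then, up to $o(1)$:
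\begin{itemize}
\item $0$, if $i$ does not ring in $(r,t]$;
\item $\sigma_i(0)(1-m_a^*)+(1-\sigma_i(0))m_a^*$, if it rings in $(r,t]$ but not in $[0,r]$;
\item $\Psi_a[d^n(t_i',r_i')]$, if it rings in both intervals.
\end{itemize}
The empirical law of $(\sigma_i(0),t_i',r_i')$ converges to that of a Bernoulli$(m_a^*)$ variable and the last rings of an independent Poisson clock. Averaging the three cases against this law gives (\ref{eq:auto}). This proves part 3.

Given the graph, the drift of $\rho_a^n$ is $\gamma_a(E_a-\rho_a^n)$. Here $E_a$ is the fraction of units in $V_a$ for which exactly one of $H_i(\sigma)$ and $H_i(\tilde\sigma)$ exceeds $\theta_a$. The martingale part has variance $O(1/n)$. By $(\ast)$ and part 1, applied to both copies, $E_a=\Psi_a[\rho^n]+o(1)$ on $[\delta,T]$ for every $\delta>0$. So the limit points solve (\ref{eq:chaos}). This proves part 4 and completes the proof of Theorem \ref{thm:binary}.\qed

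\section{Proofs of the auxiliary lemmas}\label{sec:aux}

\subsection{The matrix estimate}\label{sub:proofmatrix}

We prove Lemma \ref{lem:onlymatrixalias}\label{lem:onlymatrixalias-anchor}%
\makeatletter\@namedef{r@lem:onlymatrixalias}{{1}{}}\makeatother. After rescaling and changing the signs of the $z_i$, it suffices to bound $\av{z\,Mv}$ for $z,v\in[-1,1]^n$. The matrix $P$ contributes at most $L\|z\|\|v\|$.

For $r\in\{1,\frac12,\frac14,\dots\}$, let $\mathcal N_r$ be the set of $v\in(r\mathbb Z\cap[-1,1])^n$ with $\|v\|\leq2r$. Then
\[
|\mathcal N_r|\leq e^{4n}\Big(\sum_{k\in\mathbb Z}e^{-k^2}\Big)^n\leq e^{5n}.
\]
Every $v\in[-1,1]^n$ with $\|v\|\leq r$ is a convex combination of the vectors obtained by rounding its coordinates up or down to $r\mathbb Z$. All of these lie in $\mathcal N_r$.

Fix $z\in\mathcal N_{r'}$ and $v\in\mathcal N_r$. The quantity $n\av{z\,Dv}$ is a sum of independent centered terms bounded by $2\eps_n$, with total variance at most $32Ln(rr')^2$. By Bernstein's inequality,
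\[
\av{z\,Dv}\leq C(rr'+\eps_n)
\]
outside an event of probability $e^{-(\Lambda+11)n}$, with $C=C(\Lambda,L)$. The Gaussian tail bound gives the same estimate for $G$.

Fix a small dyadic $r_0$. Take a union bound over both nets and over the finitely many scales $r,r'\geq r_0$. By bilinearity, with probability at least $1-e^{-\Lambda n}$,
\[
\av{z\,Dv}\leq4C(\|z\|+r_0)(\|v\|+r_0)+C\eps_n\qquad\text{for all }z,v\in[-1,1]^n,
\]
and likewise for $G$. Choose $r_0$ small in terms of $\eta$.\qed

\subsection{Tracking by a fast feedback}\label{sub:prooftrack}

We prove Lemma \ref{lem:track}. By the Hurwitz condition and compactness, there are $\rho,c,C_0>0$ with the following property. For every $t\in[0,T]$, a solution of the frozen equation $x'=f(t,x)$ that starts at distance $d\leq\rho$ from $x^*(t)$ is at distance at most $C_0e^{-cs}d$ from it at time $s$. Choose $R$ so that $C_0e^{-cR}\leq1/2$, and so that the solution of $x'=f(0,x)$ from $x^0$ is within $\rho/2$ of $x^*(0)$ at time $R$.

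Let $t_k=kR/\sqrt K$ and $d_k=|x(t_k)-x^*(t_k)|$. On $[t_k,t_{k+1}]$, compare $x$ with the solution of the equation frozen at $t_k$, run at speed $\sqrt K$ from $x(t_k)$. On the first window, start that solution from $x^0$. By Gronwall's inequality and the continuity of $f$ in time, the two are within $C\delta(t)+o(1)$ at time $t$.

If $\delta_0$ is small and $K$ is large, it follows by induction that $d_k\leq\rho$ for all $k\geq1$, and that
\[
d_{k+1}\leq\tfrac12d_k+C\delta(t_{k+1})+o(1).
\]
Since $\delta$ is nondecreasing, iteration gives the claim at the times $t_k$. The same comparison gives it between them.\qed

\subsection{The limit equations}\label{sub:proofeq}

We prove Lemma \ref{lem:eq}. The integrand in (\ref{eq:Psi}) is increasing on $[0,1)$ and is at least $c(1-r)^{-1/2}$. So $\Psi_a$ is concave and nondecreasing, with $\Psi_a(0)=0$ and $\Psi_a\leq\beta_a$. Since $J$ has no zero row, we also have
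\begin{equation}\label{eq:sqrt}
\Psi_a[x]\geq c_1\min_b\sqrt{x_b}\qquad(x\in[0,1]^q).
\end{equation}

Write (\ref{eq:auto}) as $d=\mathcal Td$. The map $\mathcal T$ is monotone. On $\{0\leq r\leq t\leq T\}$ it satisfies
\[
c_T(t-r)\leq\mathcal T0\leq\mathcal Td\leq C(t-r)
\]
for every $d\geq0$. Iterating $\mathcal T$ from $0$ gives a solution.

Let $d,\tilde d$ be two solutions, and let $\lambda$ be the largest number in $[0,1]$ with $d\geq\lambda\tilde d$. By concavity,
\[
d\geq\mathcal T(\lambda\tilde d)\geq\lambda\tilde d+(1-\lambda)\mathcal T0\geq\big(\lambda+(1-\lambda)c_T/C\big)\tilde d .
\]
So $\lambda=1$, and by symmetry $d=\tilde d$. It also follows that any nonnegative $\underline d$ with $\underline d\leq\mathcal T\underline d$ lies below $d$, because its iterates increase to a solution.

Take $\underline d_a(t,r)=c\min(t-r,1)$ with $c\leq1$. The expression in parentheses in (\ref{eq:auto}) is then at least $c_2\sqrt c$, with $c_2>0$ independent of $c$ and of the times. For $r\leq1$ this comes from its first term. For $r>1$ it comes from (\ref{eq:sqrt}) on the range $1/2\leq r-r'\leq1$. Hence $\mathcal T\underline d\geq c_3\sqrt c\,\min(t-r,1)\geq\underline d$ for small $c$. This proves the lower bound on $d$.

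Since $\Psi_a\leq\beta_a$, for each $h'>0$ the shifted function $d(t+h',r+h')$ is also at most its image under $\mathcal T$. So $d_a(r+h,r)$ is nonincreasing in $r$, and it converges.

A nonnegative solution of (\ref{eq:chaos}) satisfies $\rho_a(t)\geq e^{-\gamma_at}\rho_a(0)>0$. It therefore stays in the region where the equation is locally Lipschitz, which gives existence and uniqueness. Suppose that $t>0$ is the first time at which some $\rho_a$ meets the curve $c\min(t^2,1)$. By (\ref{eq:sqrt}), at that time
\[
\rho_a'\geq\gamma_a(c_1\sqrt c-c)\min(t,1)>2c\min(t,1),
\]
provided $c$ is small, independently of $\rho(0)$. This exceeds the left derivative of the curve, which is a contradiction.\qed

\begin{thebibliography}{99}\small
\bibitem{BG95} G. Ben Arous and A. Guionnet. Large deviations for Langevin spin glass dynamics. \emph{Probab. Theory Related Fields} 102, 1995.
\bibitem{BG97} G. Ben Arous and A. Guionnet. Symmetric Langevin spin glass dynamics. \emph{Ann. Probab.} 25, 1997.
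\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CT} T. Cabana and J. Touboul. Large deviations, dynamics and phase transitions in large stochastic and disordered neural networks. \emph{J. Stat. Phys.} 153, 2013.
\bibitem{CCM} M. Celentano, C. Cheng and A. Montanari. The high-dimensional asymptotics of first order methods with random data. Preprint, 2021.
\bibitem{CLP} F. Coppini, E. Lu\c{c}on and C. Poquet. Central limit theorems for global and local empirical measures of diffusions on Erd\H{o}s--R\'enyi graphs. arXiv:2206.06655.
\bibitem{DG} A. Dembo and R. Gheissari. Diffusions interacting through a random matrix: universality via stochastic Taylor expansion. \emph{Probab. Theory Related Fields} 180, 2021.
\bibitem{DLZ} A. Dembo, E. Lubetzky and O. Zeitouni. Universality for Langevin-like spin glass dynamics. \emph{Ann. Appl. Probab.} 31, 2021.
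\bibitem{DMS} A. Dembo, A. Montanari and S. Sen. Extremal cuts of sparse random graphs. \emph{Ann. Probab.} 45, 2017.
\bibitem{DGZ} B. Derrida, E. Gardner and A. Zippelius. An exactly solvable asymmetric neural network model. \emph{Europhys. Lett.} 4, 1987.
\bibitem{Freedman} D. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3, 1975.
\bibitem{GV} O. Gu\'edon and R. Vershynin. Community detection in sparse networks via Grothendieck's inequality. \emph{Probab. Theory Related Fields} 165, 2016.
\bibitem{Hachem} W. Hachem. Approximate message passing for sparse matrices with application to the equilibria of large ecological Lotka--Volterra systems. \emph{Stochastic Process. Appl.} 170, 2024.
\bibitem{HH} O. Harish and D. Hansel. Asynchronous rate chaos in spiking neuronal circuits. \emph{PLoS Comput. Biol.} 11, 2015.
\bibitem{KS} J. Kadmon and H. Sompolinsky. Transition to chaos in random neuronal networks. \emph{Phys. Rev. X} 5, 2015.
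\bibitem{LRW} D. Lacker, K. Ramanan and R. Wu. Marginal dynamics of interacting diffusions on unimodular Galton--Watson trees. arXiv:2009.11667.
\bibitem{MV} J. MacLaurin and P. Vilanova. The hydrodynamic limit of neural networks with balanced excitation and inhibition. Preprint, 2024.
\bibitem{MS} O. Moynot and M. Samuelides. Large deviations and mean-field theory for asymmetric random recurrent neural networks. \emph{Probab. Theory Related Fields} 123, 2002.
\bibitem{OR} R. I. Oliveira and G. H. Reis. Interacting diffusions on random graphs with diverging average degrees: hydrodynamics and large deviations. arXiv:1807.06898.
\bibitem{ORS} R. I. Oliveira, G. H. Reis and L. M. Stolerman. Interacting diffusions on sparse graphs: hydrodynamics from local weak limits. arXiv:1812.11924.
\bibitem{QT} C. Qui\~ninao and J. Touboul. Balanced dynamics in strongly coupled networks. Preprint, 2025.
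\bibitem{Renart} A. Renart, J. de la Rocha, P. Bartho, L. Hollender, N. Parga, A. Reyes and K. D. Harris. The asynchronous state in cortical circuits. \emph{Science} 327, 2010.
\bibitem{SY} M. Shkolnikov and L. C. Yeung. Universal central limit theorem for non-exchangeable interacting diffusions. arXiv:2607.07598.
\bibitem{VS96} C. van Vreeswijk and H. Sompolinsky. Chaos in neuronal networks with balanced excitatory and inhibitory activity. \emph{Science} 274, 1996.
\bibitem{VS98} C. van Vreeswijk and H. Sompolinsky. Chaotic balanced state in a model of cortical circuits. \emph{Neural Comput.} 10, 1998.
\bibitem{WZF} T. Wang, X. Zhong and Z. Fan. Universality of approximate message passing algorithms and tensor networks. \emph{Ann. Appl. Probab.} 34, 2024.
\end{thebibliography}

\end{document}
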